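\documentclass[onecolumn,amsmath,amssymb,prb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\w}{\omega}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\Mex}{M_{\rm ex}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title{Exact coherent--incoherent boundaries in excitonic energy transfer:\\
temperature-uniform polaron theory on and off resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact dynamics of a donor-acceptor pair in a common super-Ohmic
bath. We show that the polaron-frame memory kernel has a convergent expansion
whenever the transfer coupling $V$ lies below a threshold that is independent
of temperature, bath coupling strength and energy mismatch. At any fixed bath
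coupling, the Markovian polaron master equation is then accurate to $O(V)$,
uniformly in time and up to infinite temperature. For analytic spectral
densities we determine when the exact dynamics is coherent. On resonance there
is a unique temperature $T_c$, below which the population difference changes
sign infinitely often and above which it does not. It lies within $O(V)$ of
the polaron estimate and has closed-form asymptotics. Off resonance a strict
criterion also exists. Coherence is lost in a finite temperature window and
returns above it. The window closes, at a third-order exceptional point, when
the mismatch reaches $1/\sqrt{27}$ of the Marcus rate.
\end{abstract}

\maketitle

\section{Introduction}

An excitation shared by two sites can oscillate between them or hop
incoherently, depending on the environment and its temperature. Redfield theory
describes the first behaviour and F\"orster--Marcus theory the second. The
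change from one to the other generally lies outside the range of both.

Master equations in the polaron frame connect these
limits~\cite{wurger,jang}. Nazir~\cite{nazir} used one to obtain a crossover
temperature for a resonant pair with correlated fluctuations. McCutcheon and
Nazir~\cite{MN} extended the analysis to a finite cut-off $\w_c$ and a nonzero
mismatch $\epsilon$. They argued that their equation is reliable for small
$V/\w_c$ whatever the temperature. Off resonance they found no strict crossover
criterion. These conclusions rest on Born and Markov approximations, whose
errors were not bounded. The issue matters because the non-interacting blip
approximation (NIBA)~\cite{leggett,weiss} is also second order in $V$, yet
predicts a different crossover.

Later work has tested the polaron approach numerically~\cite{lee} and refined
it~\cite{thingna,chen}. Rigorous results at weak bath coupling include a
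polymer expansion of the spin-boson dynamics~\cite{deroeck} and explicit error
bounds for Markovian equations with Gaussian baths~\cite{agerskov}. The bath
operators of the polaron frame are not Gaussian. The closest rigorous work is
that of K\"onenberg, Merkli and collaborators~\cite{KMS,KM,dimer}, who treat
arbitrary bath coupling. Their resonance expansion has an $O(1/t)$ remainder
and applies for small $V$ at fixed temperature and fixed nonzero mismatch, with
simple resonances. It therefore does not reach the crossover, where resonances
collide, $\epsilon\lesssim V^2$, and the temperature diverges as $V\to0$.

In this work we control the exact dynamics uniformly in temperature. The
difficulty is that the phonon propagator grows like $T$, so the natural
expansion parameter appears to grow too. We group tunnelling events into bursts
and show that each burst carries a factor $T^{-1/2}$, which compensates for the
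growing range of the interaction between bursts. This gives an error bound for
the master equation of Ref.~\cite{MN} at all times and arbitrarily high
temperatures. It also lets us prove that the exact model has a sharp and unique
resonant crossover, and find the strict off-resonant boundary.

Section~\ref{sec:me} derives the exact memory equation and the error bounds.
Section~\ref{sec:res} treats resonant transfer and Section~\ref{sec:off} the
off-resonant case. Section~\ref{sec:sum} gives a summary, and the appendices
prove the technical estimates.

\section{Polaron frame dynamics}
\label{sec:me}

\subsection{Model and assumptions}

We set $\hbar=k_B=\w_c=1$ and take $V>0$. In the single-excitation subspace,
with $\sigma_z=|1\rangle\langle1|-|2\rangle\langle2|$, the model of
Ref.~\cite{MN} is
\begin{equation}
H=\frac\epsilon2\sigma_z+V\sigma_x
+\sum_{j=1,2}|j\rangle\langle j|\sum_{\bf k}
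\bigl(|g_{\bf k}|\e^{i{\bf k}\cdot{\bf r}_j}b_{\bf k}^\dagger+{\rm H.c.}\bigr)+H_B ,
\end{equation}
where $H_B=\sum_{\bf k}\w_{\bf k}b_{\bf k}^\dagger b_{\bf k}$. The polaron
transformation turns this into
$\frac\epsilon2\sigma_z+V(\sigma_+B_++\sigma_-B_-)+H_B$, with unitary
displacement operators $B_\pm$. As in Ref.~\cite{MN}, the initial state in this
frame is an arbitrary $\rho(0)$ times the thermal bath state.

Write the spectral density as $J(\w)=\alpha\w^3f(\w)$, and put
$p(\w)=2f(\w)[1-F_D(\w,d)]$. Here $F_D$ describes the correlation between
sites a distance $d$ apart. It is a cosine, a Bessel function $J_0$ or a sinc
function of $\w d$ divided by the sound speed, for $D=1,2,3$. We set $F_D=0$
for independent baths ($d=\infty$). The phonon propagator is
$\phi=\phi_1-i\phi_2$, with
\begin{equation}
\phi_1(t)=\alpha\int_0^\infty p\,n_T\cos\w t\,d\w,\qquad
\phi_2(t)=\alpha\int_0^\infty p\,\w\sin\w t\,d\w,\qquad
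n_T=\w\coth\frac{\w}{2T}.
\end{equation}
We write $B=\langle B_\pm\rangle=\e^{-\phi_1(0)/2}$ and $V_R=BV$. Two
hypotheses will be used.
\begin{itemize}
\item[(H1)] $p$ is smooth on $[0,\infty)$ and positive almost everywhere, it
and its derivatives decay faster than any power, and $p'(0)=0$.
\item[(H2)] In addition, $p$ extends to an even function that is analytic and
rapidly decaying in a strip around the real axis.
\end{itemize}
We assume (H1) throughout. It holds for the cut-off $f=\e^{-\w}$ of
Ref.~\cite{MN} at every $0<d<\infty$. Both hypotheses hold for the cut-off
$f=\e^{-\w^2}$, standard for quantum dots, at every $0<d\le\infty$.

Fix any $T_0>0$ and let $T\ge T_0$. The relevant scale is the size of the
fluctuations of the energy gap,
\begin{equation}
\Omega^2=-\phi_1''(0)\asymp\alpha(1+T),\qquad \ell=\max(1,\Omega).
\end{equation}
The symbol $\asymp$ means that the ratio is bounded above and below by positive
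constants. Until Sec.~\ref{sec:bloch}, all constants depend only on $p$ and
$T_0$, and not on $\alpha$, $T$, $\epsilon$ or $V$. The values of $C$ and $c$
may change from line to line. We use the trace norm and the norm it induces on
maps. The constant $\kappa$ is zero in general. When (H2) is invoked, it is the
positive constant of Appendix~\ref{app:bath}.

\subsection{Exact memory equation}

Let $\cL_0=-\frac{i\epsilon}{2}[\sigma_z,\cdot\,]$ and $U_0(t)=\e^{\cL_0t}$. A
\emph{vertex} is a time with a label $a=(q,\nu)\in\{\pm\}^2$. It acts by
$\cA_{q,+}\rho=-i\sigma_q\rho$ or $\cA_{q,-}\rho=i\rho\sigma_q$. The exact
reduced evolution $\rho(t)=\cU(t)\rho(0)$ is
\begin{equation}
\cU(t)=\sum_{n\ge0}V^n\sum_{a_1,\dots,a_n}\int_{0<t_1<\dots<t_n<t}
U_0(t-t_n)\cA_{a_n}\cdots U_0(t_2-t_1)\cA_{a_1}U_0(t_1)\;
B^n\prod_{i<j}\e^{-u_{ij}},
\label{dyson}
\end{equation}
where $u_{ij}=q_iq_j[\phi_1(t_j-t_i)-i\nu_i\phi_2(t_j-t_i)]$ for $t_i<t_j$. The
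bath factor has modulus at most one, so the series converges for all $t$. The
map is completely positive and trace preserving, so $\|\cU(t)\|\le1$. For $t<0$
we define $\cU(t)=U_0(t)$.

Let $K$ be the constant chosen in Appendix~\ref{app:bath}. A \emph{burst} is a
maximal run of vertices in which consecutive times differ by at most $K$. For
distinct bursts $X,Y$, let $u_{XY}$ be the sum of $u_{ij}$ over pairs with one
vertex in each. Write $\e^{-u_{XY}}=1+(\e^{-u_{XY}}-1)$, expand, and collect
connected components. The bath factor becomes a sum, over partitions of the
bursts into \emph{clusters} $P$, of $\prod_Pw(P)$, where
\begin{equation}
w(P)=\prod_{X\subset P}\Bigl[B^{|X|}\prod_{i<j\in X}\e^{-u_{ij}}\Bigr]
\sum_{\substack{\text{connected graphs}\\ \text{on the bursts of }P}}\;
\prod_{\text{edges }XY}(\e^{-u_{XY}}-1).
\label{weight}
\end{equation}
Here $|\cdot|$ counts vertices. The central estimate is proved in
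Appendix~\ref{app:cluster}.

\begin{lemma}\label{lem:cluster}
For every $n\ge1$,
\begin{equation}
Z_n:=\sum_{a_1,\dots,a_n}\int_{0=t_1<t_2<\dots<t_n}
|w|\,(1+t_n/\ell)\,\e^{2\kappa t_n/\ell}\,dt_2\cdots dt_n\le C^n/\ell .
\end{equation}
\end{lemma}

Two clusters \emph{cross} if four of their times alternate between them. A
\emph{skeleton} is a family of clusters that is connected under crossing,
distinct clusters being more than $K$ apart. Its value is
$\prod_PV^{|P|}w(P)$ times the time-ordered product of its maps $\cA_a$, with
\begin{equation}
\cU_K(\tau)=U_0(K)\,\cU(\tau-2K)\,U_0(K)
\end{equation}
inserted in each gap of length $\tau$ between consecutive vertices. Let
$\Sigma_n(d\tau)$ be the sum of the values of all $n$-vertex skeletons that
start at $0$ and end in $d\tau$, and let $\Sigma=\sum_{n\ge1}\Sigma_n$. Put
$\cL_1=-iB[\sigma_x,\cdot\,]=B\sum_a\cA_a$, and put
$k_{a'a}(\tau)=B^2(\e^{-u_{12}}-1)$ for vertices $(0,a)$ and $(\tau,a')$. Then
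\begin{equation}
\Sigma_1=V\cL_1\delta(\tau)\,d\tau,\qquad
\Sigma_2=V^2\sum_{a,a'}\bigl[k_{a'a}(\tau)+B^2\mathbf 1_{\tau\le K}\bigr]
\cA_{a'}\cU_K(\tau)\cA_a\,d\tau .
\label{sigma12}
\end{equation}
The cases $n=1,2$ of Lemma~\ref{lem:cluster} give
\begin{equation}
B\le C/\ell,\qquad
\int_0^\infty|k_{a'a}|\,(1+\tau/\ell)\,\e^{2\kappa\tau/\ell}d\tau\le C/\ell .
\label{kbound}
\end{equation}

\begin{lemma}\label{lem:memory}
There is a constant $V_1>0$ such that, for $V\le V_1/2$,
\begin{gather}
\dot\cU(t)=\cL_0\,\cU(t)+\int_{[0,t]}\Sigma(d\tau)\,U_0(K)\,\cU(t-\tau-K),
\label{memory}\\
\int\|\Sigma_n(d\tau)\|\,\e^{\kappa\tau/\ell}\le (V/V_1)^n/\ell .
\label{sigmabound}
\end{gather}
\end{lemma}

\begin{proof}
At most $1+t/K$ bursts fit into $[0,t]$. The expanded series therefore
converges absolutely and may be rearranged.

In a given term, let $S$ be the maximal skeleton containing the last vertex,
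and let $P$ be any cluster outside $S$. Close the time axis into a circle. Each
cluster of $S$ lies in one of the arcs cut out by $P$, and crossing clusters
lie in the same arc. Thus all of $S$ lies in one arc. It follows that $P$ lies
either in a single gap of $S$ or entirely before $S$.

The only other constraint is that vertices outside $S$ stay more than $K$ away
from those of $S$. Summing over the contents of a gap therefore gives $\cU_K$.
If $S$ starts at $t'$, summing over everything earlier gives
$U_0(K)\cU(t'-K)$. This is the integrated form of Eq.~(\ref{memory}).

For the bound we use the tree argument of Koteck\'y and Preiss~\cite{KP}. The
\emph{span} of a cluster is the smallest interval containing it, of length
$L_P$. Choose $V_1$ so that $\sum_n(\e V_1)^n\ell Z_n\le1$, and give clusters
the measure $\mu(dP)=V_1^{|P|}|w(P)|\e^{2\kappa L_P/\ell}dP$. If $P'$ crosses
$P$, its span contains a vertex of $P$. By translation invariance,
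\begin{equation}
\int\mu(dP')\,\e^{|P'|}\,\mathbf 1[P'\text{ crosses }P]
\le|P|\sum_n(\e V_1)^n\ell Z_n\le|P| .
\end{equation}
The sum $\Theta_m(P)$ over trees of crossing clusters, rooted at $P$ and of
depth at most $m$, satisfies $\Theta_0=1$ and
\[
\Theta_{m+1}(P)=\exp\int\mu(dP')\,\mathbf 1[P'\text{ crosses }P]\,\Theta_m(P').
\]
By induction, $\Theta_m(P)\le\e^{|P|}$.

Every skeleton contains such a spanning tree, rooted at the cluster of its
first vertex. The total $\mu$-weight of skeletons starting at $0$ is thus at
most $\sum_n(\e V_1)^nZ_n\le1/\ell$. Finally, the length of a skeleton is at
most $\sum_PL_P$, and its gap propagators satisfy
$\|\cU_K(\tau)\|\le\e^{\kappa\tau/\ell}$. Changing $V_1$ to $V$ at each vertex
gives Eq.~(\ref{sigmabound}).
\end{proof}

\subsection{Markovian master equation}

With $\cL_S=\cL_0+V\cL_1$, the Born--Markov generator of Ref.~\cite{MN} reads
\begin{equation}
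\cL_P=\cL_S+V^2\sum_{a,a'}\int_0^\infty k_{a'a}(\tau)\,
\cA_{a'}\e^{\cL_S\tau}\cA_a\e^{-\cL_S\tau}\,d\tau .
\end{equation}
Let $\cL$ be the same expression with $U_0(\pm\tau)$ in place of
$\e^{\pm\cL_S\tau}$. These propagators differ by at most $CV\tau/\ell$, so
Eq.~(\ref{kbound}) gives $\cL_P=\cL+O(V^3/\ell)$.

\begin{theorem}\label{thm:residual}
For $V\le V_1/2$, all $\alpha>0$, all real $\epsilon$ and all $T\ge T_0$, the
exact state obeys
\begin{equation}
\dot\rho=\cL_P\rho+e_1(t)+e_2(t),\qquad
\sup_t\|e_1(t)\|\le CV^3/\ell,\qquad \int_0^\infty\|e_2(t)\|\,dt\le CV^2 .
\end{equation}
If $p(0)=0$, as it is for every finite separation, one may take $T_0=0$.
\end{theorem}

\begin{proof}
Take $\kappa=0$. Put $\Delta=\dot\rho-\cL_0\rho$, which vanishes for $t<0$. By
Lemma~\ref{lem:memory}, $\|\Delta\|\le CV/\ell$. Hence
\begin{equation}
\rho(t)-U_0(\tau)\rho(t-\tau)=\int_0^\tau U_0(s)\Delta(t-s)\,ds=O(V\tau/\ell),
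\label{duhamel}
\end{equation}
and likewise $\cU_K(\tau)=U_0(\tau)+O(V\tau/\ell)$. It follows that
$\Delta(t)=V\cL_1\rho(t)+O(V^2/\ell)$ for $t>0$. Inserting this into
Eq.~(\ref{duhamel}) with $\tau=K$ shows that $\Sigma_1$ contributes
\begin{equation}
V\cL_1\rho(t)-V^2\int_0^{\min(t,K)}\cL_1U_0(\tau)\cL_1U_0(-\tau)\,d\tau\;\rho(t)
+O(V^3/\ell).
\label{first}
\end{equation}

In the $\Sigma_2$ term, replace $\cU_K(\tau)$ by $U_0(\tau)$ and
$U_0(K)\rho(t-\tau-K)$ by $U_0(-\tau)\rho(t)$. By Eq.~(\ref{kbound}) this costs
$O(V^3/\ell)$. The part $B^2\mathbf 1_{\tau\le K}$ of Eq.~(\ref{sigma12}) then
cancels the integral in Eq.~(\ref{first}). The terms with $n\ge3$ sum to
$O(V^3/\ell)$.

What remains is $\cL\rho$, with its integral cut off at $\tau=t$. The missing
tail defines $e_2$, and
$\int\|e_2\|\le V^2\sum_{a,a'}\int\tau|k_{a'a}|\,d\tau\le CV^2$. The last
statement holds because $T_0$ enters only through Eq.~(\ref{bath}), which needs
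no lower bound on $T$ when $p(0)=0$.
\end{proof}

\subsection{Evolution of the Bloch vector}
\label{sec:bloch}

From now on we fix $\alpha>0$ and any $\epsilon_0>0$, and let
$|\epsilon|\le\epsilon_0$. Constants may also depend on $\alpha$ and
$\epsilon_0$. For the polaron-frame Bloch vector
$\boldsymbol\alpha=\langle\boldsymbol\sigma\rangle$, the generator $\cL$ gives
$\dot{\boldsymbol\alpha}=M\boldsymbol\alpha+\boldsymbol b$, with
\begin{equation}
M=\begin{pmatrix}-\Gamma_x&-(\epsilon+\lambda_1)&0\\
\epsilon+\lambda_2&-\Gamma_y&-2V_R\\0&2V_R&-\Gamma_x-\Gamma_y\end{pmatrix}.
\label{M}
\end{equation}
Here $\Gamma_x,\lambda_1$ are the integrals over $\tau>0$ of
$4V^2\Lambda_y(\tau)$ against $\cos\epsilon\tau$ and $\sin\epsilon\tau$.
Similarly $\Gamma_y,\lambda_2$ are those of $4V^2\Lambda_x(\tau)$, where
\[
\Lambda_x=B^2(\cosh\phi_1\cos\phi_2-1),\qquad
\Lambda_y=B^2\sinh\phi_1\cos\phi_2 .
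\]
Define the reorganisation energy, a temperature scale and the Marcus rate by
\begin{equation}
E_r=\alpha\int_0^\infty\w^2p\,d\w,\qquad
T_B^{-1}=\alpha\int_0^\infty p\,d\w,\qquad
\Gamma_M(T)=V^2\sqrt{\frac{\pi}{E_rT}} .
\end{equation}
Appendix~\ref{app:rates} shows that $\Gamma_x\asymp\Gamma_y\asymp V^2/\ell$ for
all $T\ge T_0$. It also shows that, as $T\to\infty$ and uniformly in
$\epsilon$,
\begin{equation}
\Gamma_{x,y}=\Gamma_M[1+o(1)],\qquad
\lambda_{1,2},\,\boldsymbol b=o(\Gamma_M),\qquad
B=\e^{-T/T_B}[1+o(1)].
\label{hot}
\end{equation}

\begin{theorem}\label{thm:uniform}
There are $V_0>0$ and $C$ such that, for $V\le V_0$ and every $\rho(0)$,
\begin{equation}
\sup_{T\ge T_0}\;\sup_{|\epsilon|\le\epsilon_0}\;\sup_{t\ge0}\;
\bigl\|\rho(t)-\e^{\cL_Pt}\rho(0)\bigr\|\le CV .
\end{equation}
The populations in the original frame equal those in the polaron frame. The
coherences in the original frame equal $B\alpha_{x,y}(t)+O(V/\ell)$.
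\end{theorem}

\begin{proof}
Equation~(\ref{kbound}) gives $|\lambda_{1,2}|\le CV^2|\epsilon|$. Rescaling
$\alpha_x$ by a factor $1+O(V^2)$ therefore makes the off-diagonal part of $M$
antisymmetric. Hence $\|\e^{Mt}\|\le2\e^{-\gamma t}$, with
$\gamma=\min(\Gamma_x,\Gamma_y)\ge cV^2/\ell$.

Since $\cL_P-\cL=O(V\gamma)$, Gronwall's inequality gives
$\|\e^{\cL_Pt}\|\le2\e^{-\gamma t/2}$ on traceless Hermitian matrices when $V$
is small. The residual $e_1+e_2$ is such a matrix. Duhamel's formula now bounds
the error by $CV^3/(\ell\gamma)+CV^2\le CV$.

The transformation leaves $\sigma_z$ unchanged and maps $\sigma_q$ to
$\sigma_qB_q$. The expectation of the latter is given by the same expansion,
with a last vertex fixed at $t$ that carries no factor $V$. The one-vertex
skeleton gives $B\,{\rm tr}[\sigma_qU_0(K)\rho(t-K)]$, and the others give
$O(V/\ell)$. Equation~(\ref{duhamel}) completes the proof.
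\end{proof}

\subsection{Exact relaxation spectrum}

A small uniform error cannot decide whether a decaying signal keeps
oscillating. For that we need the exact decay exponents. We obtain them from
the fixed-point relation between a memory kernel and a time-local
generator~\cite{nestmann,brandner}.

For real $T_1\ge T_0$, define the complex domain
\begin{equation}
\mathcal D(T_1):\quad |T-T_1|\le T_1/10,\qquad
|\Rea\epsilon|\le\epsilon_0,\qquad |\Ima\epsilon|\le V/\ell,
\end{equation}
on which $\ell$ means $\ell(T_1)$.

\begin{theorem}\label{thm:generator}
Assume (H2). For $V$ below a threshold independent of $T$ and $\epsilon$, there
are maps $\cG$ and $\mathcal S=1+O(V)$ such that
\begin{equation}
\bigl\|\cU(t)-\e^{\cG t}\mathcal S\bigr\|\le CV\e^{-\kappa t/2\ell}
\qquad(t\ge0).
\label{slow}
\end{equation}
The map $\cG$ is analytic on each $\mathcal D(T_1)$, where it equals
$\cL+O(V^3/\ell)$.
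\end{theorem}

\begin{proof}
Lemma~\ref{lem:cluster} is proved on $\mathcal D(T_1)$ in the appendices.
Lemma~\ref{lem:memory} then extends to this domain, provided that
$\|\cU(t)\|\le\e^{\kappa t/\ell}$ for $t\ge0$. We prove this bound by induction
in time steps of length $K$. The memory term in Eq.~(\ref{memory}) involves
$\cU$ only at times up to $t-K$. If the bound holds at those times, then
\[
\|\cU(t)\|\le\e^{Vt/\ell}
+\frac{CV}{\ell}\int_0^t\e^{V(t-s)/\ell}\e^{\kappa s/\ell}ds
\le\e^{\kappa t/\ell}
\]
when $(C+1)V\le\kappa$. The same formula gives
$\|\cU_K(\tau)-U_0(\tau)\|\le C(V\tau/\ell)\e^{\kappa\tau/\ell}$.

Let $\cK$ be the measure $\Sigma\,U_0(K)$ translated by $K$, so that
$\int\|\cK\|\e^{\kappa\tau/\ell}\le CV/\ell$. Consider the equation
\begin{equation}
\cG=\cL_0+\int\cK(d\tau)\,\e^{-\cG\tau}.
\label{fixed}
\end{equation}
On the ball $\|\cG-\cL_0\|\le\kappa/4\ell$ we have
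$\|\e^{\pm\cG\tau}\|\le\e^{\kappa\tau/3\ell}$. There the integral is
$O(V/\ell)$ and has Lipschitz constant $O(V)$. So there is a unique fixed
point, and it is analytic as a uniform limit of analytic iterates.

To compare it with $\cL$, use
\[
U_0(\tau)\e^{-\cG\tau}=1-\int_0^\tau U_0(s)(\cG-\cL_0)\e^{-\cG s}ds
\]
in place of Eq.~(\ref{duhamel}). First this gives
$\cG-\cL_0=V\cL_1+O(V^2/\ell)$. The $\Sigma_1$ term of Eq.~(\ref{fixed}) then
takes the form~(\ref{first}) with $t=\infty$, and its integral cancels against
$\Sigma_2$ as before. The exponential factors are covered by
Eq.~(\ref{kbound}). Thus $\cG=\cL+O(V^3/\ell)$.

The Laplace transform of Eq.~(\ref{memory}) is
$[s-\cL_0-\hat\cK(s)]\hat\cU(s)=1+\hat\jmath_1(s)$, where $j_1$ is the
convolution of $\Sigma$ with $\mathbf 1_{[0,K]}U_0$. Equation~(\ref{fixed})
gives the factorisation
\[
s-\cL_0-\hat\cK(s)=[1+\hat\jmath_2(s)](s-\cG),\qquad
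j_2(u)=\int_{\tau>u}\cK(d\tau)\,\e^{-\cG(\tau-u)} .
\]
Both $j_1$ and $j_2$ are $O(V)$ in the norm
$\int_0^\infty\|j\|\e^{\kappa u/2\ell}du$, which is submultiplicative under
convolution. A Neumann series gives $\hat\cU=(s-\cG)^{-1}(1+\hat\jmath)$, with
$j=O(V)$ in the same norm. Inverting the transform yields Eq.~(\ref{slow}),
with $\mathcal S=1+\int_0^\infty\e^{-\cG u}j(u)\,du$.
\end{proof}

The construction respects three symmetries.
\begin{itemize}
\item Skeleton weights do not depend on the label $\nu$ of the last vertex, so
$\cG$ has traceless range.
\item For real parameters, the substitution $(q,\nu)\to(-q,-\nu)$ shows that
$\cG$ and $\mathcal S$ preserve Hermiticity.
\item The substitution $q\to-q$ shows that conjugation by $\sigma_x$ is
equivalent to $\epsilon\to-\epsilon$.
\end{itemize}
On traceless matrices, $\cG$ is therefore represented by a $3\times3$ matrix
\begin{equation}
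\Mex=M+O(V^3/\ell),
\label{Mex}
\end{equation}
which is real for real parameters. Its eigenvalues, together with $0$, are
precisely the poles of $\hat\cU(s)$ in $\Rea s>-\kappa/2\ell$. Following the
usual pole criterion~\cite{weiss,egger}, we call the exact dynamics
\emph{coherent} if two of these poles are non-real, and \emph{incoherent}
otherwise.

\section{Resonant energy transfer}
\label{sec:res}

\subsection{The crossover region}

Let $T_V$ be the larger solution of $4V\e^{-T/T_B}=\Gamma_M(T)$, and put
$\Gamma_V=\Gamma_M(T_V)$. As $V\to0$,
\begin{equation}
T_V=\frac{T_B}{2}\bigl[\ln N+\ln\ln N\bigr]+o(1),\qquad
N=\frac{8E_rT_B}{\pi V^2}.
\label{TV}
\end{equation}
Spatial correlations enter through $E_r$ and $T_B$. Introduce scaled variables
by
\begin{equation}
T=T_V+T_B\vartheta,\qquad \epsilon=y\Gamma_V,\qquad x=\tfrac12\e^{-\vartheta}.
\end{equation}
By Eq.~(\ref{hot}), as $V\to0$,
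\begin{equation}
\frac{M}{\Gamma_V}\longrightarrow
M_\infty(x,y)=\begin{pmatrix}-1&-y&0\\y&-1&-x\\0&x&-2\end{pmatrix},
\qquad \frac{\boldsymbol b}{\Gamma_V}\longrightarrow0 .
\label{limit}
\end{equation}
Theorem~\ref{thm:uniform} and the decay of $\e^{Mt}$ then give, at fixed
$(\vartheta,y)$ and under (H1) alone,
\begin{equation}
\sup_{t\ge0}\bigl|\boldsymbol\alpha(t)-\e^{\Gamma_VM_\infty t}\boldsymbol\alpha(0)\bigr|
\longrightarrow0 .
\label{curves}
\end{equation}

Under (H2) more is true. Any bounded set of complex $(\vartheta,y)$ lies in
$\mathcal D(T_V)$ for small $V$, and Eqs.~(\ref{hot}) and~(\ref{Mex}) hold
there. By Cauchy's estimates, both $M/\Gamma_V$ and $\Mex/\Gamma_V$ converge to
$M_\infty$ \emph{with all derivatives}, uniformly on compact sets.

\subsection{Coherent to incoherent transition}

The criterion of Refs.~\cite{nazir,MN} is that the $(y,z)$ block of $\cL_P$ at
$\epsilon=0$ has vanishing discriminant. Let $T_P\ge T_0$ be any temperature at
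which this occurs.

\begin{theorem}\label{thm:res}
Assume (H2), and let $\epsilon=0$ and $\rho(0)=|1\rangle\langle1|$. For all
sufficiently small $V$ there is a unique $T_c>T_0$ with the following
properties.
\begin{itemize}
\item[(a)] For $T_0\le T<T_c$ the exact dynamics is coherent, and $\alpha_z(t)$
changes sign at arbitrarily late times.
\item[(b)] For every $T\ge T_c$ it is incoherent, and $\alpha_z(t)$ eventually
has constant sign.
\end{itemize}
Moreover, $T_c=T_P+O(V)$ and $T_c=T_V+o(1)$.
\end{theorem}

\begin{proof}
By symmetry, the span of $\sigma_y,\sigma_z$ decouples from that of
$1,\sigma_x$. Let $\mathsf D(T)$ be the discriminant of the $(y,z)$ block of
$\Mex$, and put $\zeta=2V_R/\Gamma_x$. Equations~(\ref{M}) and~(\ref{Mex}) give,
for all $T\ge T_0$,
\begin{equation}
\mathsf D/\Gamma_x^2=1-4\zeta^2+O\bigl(V(1+\zeta)\bigr).
\label{disc}
\end{equation}
At any zero of $\mathsf D$, therefore, $\zeta=\frac12+O(V)$.

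Now $\zeta\asymp B\ell/V$, so bounded $\zeta$ forces $T\to\infty$ as $V\to0$.
In that case Eq.~(\ref{hot}) gives
\begin{equation}
\zeta=\tfrac12\,\e^{-\vartheta}\sqrt{T/T_V}\,[1+o(1)].
\label{zeta}
\end{equation}
Hence every zero has $\vartheta=o(1)$. Near $\vartheta=0$, the function
$\mathsf D/\Gamma_V^2$ converges to $1-\e^{-2\vartheta}$ together with its
derivative. So there is exactly one zero $T_c$, with $\mathsf D<0$ below it and
$\mathsf D>0$ above it.

The discriminant for $\cL_P$ also obeys Eq.~(\ref{disc}). Thus $T_P$ exists and
$\zeta(T_P)=\frac12+O(V)$. Since $d\zeta/dT\to-1/(2T_B)$ near these
temperatures, $T_c-T_P=O(V)$.

By Theorem~\ref{thm:generator},
$\alpha_z(t)=A(t)+O(V\e^{-\kappa t/2\ell})$. Here $A$ solves the real
second-order differential equation whose characteristic roots are the
eigenvalues of the block. It is nonzero, because $A(0)=1+O(V)$. The real parts
of the roots are $O(V^2/\ell)$, so the remainder decays strictly faster. If
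$\mathsf D<0$, then $A$ is a damped sinusoid, and it fixes the sign of
$\alpha_z$ at its late extrema. If $\mathsf D\ge0$, then $A$ eventually has one
sign and dominates the remainder.
\end{proof}

This also settles the disagreement with the NIBA. At resonance and high
temperature that approximation gives
$\hat\alpha_z(s)\simeq(s+2\Gamma_M+4V_R^2/s)^{-1}$, whose poles merge at $x=1$.
The exact poles merge at $x=\frac12$. The NIBA crossover is thus too low by
$T_B\ln2$, an error that does not vanish as $V\to0$.

\section{Off resonance}
\label{sec:off}

Off resonance all three poles are coupled. Writing an eigenvalue of $M_\infty$
as $-1-r$, we find the characteristic equation
\begin{equation}
(r^2+y^2)(1-r)-x^2r=0 .
\label{cubic}
\end{equation}
A cubic of this type, with a window of three real roots, is known from
approximate treatments of the biased Ohmic two-state
system~\cite{wollensak,weiss}. Triple points of phenomenological Bloch
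equations are also known~\cite{amshallem}. We prove that this structure occurs
in the exact phonon model, and that there are no further transitions at higher
or lower temperature.

\begin{theorem}\label{thm:off}
Assume (H2), and fix $0<\delta<1/\sqrt{27}$. For all sufficiently small $V$
there is a critical mismatch
\begin{equation}
\epsilon_*=\frac{\Gamma_V}{\sqrt{27}}\,[1+o(1)]
\end{equation}
such that the exact dynamics behaves as follows for $T\in[T_0,\infty)$.
\begin{itemize}
\item[(a)] If $\epsilon_*<|\epsilon|\le\epsilon_0$, it is coherent at every
temperature.
\item[(b)] If $\delta\Gamma_V\le|\epsilon|<\epsilon_*$, it is incoherent
precisely on one interval $T_-\le T\le T_+$, with $T_0<T_-<T_+<\infty$. At
fixed $y=\epsilon/\Gamma_V$ with $|y|<1/\sqrt{27}$,
\begin{equation}
T_\pm=T_V-\frac{T_B}{2}\ln\bigl[8r_\pm(1-r_\pm)^2\bigr]+o(1),
\label{Tpm}
\end{equation}
where $0<r_+<\frac13<r_-<\frac12$ solve $r^2(1-2r)=y^2$.
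\item[(c)] If $|\epsilon|=\epsilon_*$, it is incoherent only at one temperature
$T_*=T_V-\frac{T_B}{2}\ln\frac{32}{27}+o(1)$. There $\Mex$ is similar to a
single $3\times3$ Jordan block.
\end{itemize}
\end{theorem}

\begin{proof}
By symmetry we may take $\epsilon>0$.

\emph{Step 1: incoherent points have bounded $(\vartheta,y)$.} Consider any
sequence of incoherent points with $V\to0$ and $\epsilon\ge\delta\Gamma_V$. A
real spectrum implies ${\rm tr}\,\Mex^2\ge0$. In the Frobenius norm, the
antisymmetric part of $\Mex$ is then no larger than its symmetric part, which
is $O(V^2/\ell)$. Hence
\[
\epsilon+V_R\le CV^2/\ell .
\]
So $\zeta$ is bounded and $T\to\infty$. By Eq.~(\ref{zeta}), $\vartheta$ is
bounded below, and it follows that $y$ is bounded above.

Suppose that $\vartheta\to\infty$ along a subsequence. Then $\zeta\to0$, while
$\epsilon/\Gamma_M(T)$ stays in $[\delta,C]$. A further subsequence of
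$\Mex/\Gamma_M(T)$ converges to $M_\infty(0,y')$ with $y'\ge\delta$. This
matrix has the non-real eigenvalues $-1\pm iy'$, a contradiction.

We may therefore restrict $\xi=x^2$ to a compact interval
$\Xi\subset(0,\infty)$, and $y$ to an interval $[\delta,y_1]$ with $y_1>1$.

\emph{Step 2: the real roots lie on a graph.} The left side of
Eq.~(\ref{cubic}) equals $r[\psi(r,y)-\xi]$, where
\[
\psi=\frac{(r^2+y^2)(1-r)}{r},\qquad
\partial_r\psi=1-2r-\frac{y^2}{r^2}.
\]
Its real roots lie in $(0,1)$. Enlarge $\Xi$ so that its interior contains all
critical values of $\psi(\cdot,y)$ on $(0,1)$. Choose a compact interval
$\mathcal I\subset(0,1)$ whose interior contains all real roots for
$\xi\in\Xi$, and at whose ends $\partial_r\psi<0$. Then $\psi$ lies above $\Xi$
at the left end of $\mathcal I$ and below $\Xi$ at the right end.

Let $\mathcal P_V(r,\xi,y)=\det(1+r+\Mex/\Gamma_V)$, with the sign chosen to
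match Eq.~(\ref{cubic}). This cubic converges to $r(\psi-\xi)$ with all
derivatives on compact sets. For small $V$ and $\xi\in\Xi$, its real roots
therefore lie in $\mathcal I$. Moreover $\partial_\xi\mathcal P_V\to-r<0$ on
$\mathcal I$. By the implicit function theorem, the real roots are exactly the
solutions of
\[
\xi=\psi_V(r,y),
\]
with the same multiplicities. Here $\psi_V\to\psi$ in
$C^3(\mathcal I\times[\delta,y_1])$.

\emph{Step 3: counting the roots.} We have $\partial_r^3\psi=-6y^2/r^4<0$ and
$\partial_y\partial_r\psi=-2y/r^2<0$. For small $V$ both inequalities hold for
$\psi_V$. Thus $\partial_r\psi_V$ is strictly concave in $r$ and negative at the
ends of $\mathcal I$, and its maximum over $r$ decreases strictly with $y$.

The maximum of $\partial_r\psi$ is $1-3y^{2/3}$. So the maximum of
$\partial_r\psi_V$ vanishes at a unique $y_*$, and $y_*\to1/\sqrt{27}$. Put
$\epsilon_*=y_*\Gamma_V$.

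If $y>y_*$, then $\partial_r\psi_V<0$ throughout, and there is only one real
root, which is simple. This proves (a).

If $y<y_*$, then $\psi_V$ has exactly one local minimum and one local maximum.
All three roots are real precisely when $\xi$ lies in the closed interval
between these two values. In the limit, the critical points solve
$r^2(1-2r)=y^2$, and the critical values are $\xi=2r(1-r)^2$. Since
$\xi=\frac14\e^{-2\vartheta}$, this proves (b).

If $y=y_*$, there is a triple root at one value of $\xi$, and only one real
root, which is simple, at all others. The triple point tends to $r=\frac13$,
$\xi=\frac8{27}$. For any $s$, the minor of $\Mex/\Gamma_V-s$ formed from its
last two rows and first two columns tends to $xy\ne0$. The triple eigenvalue
therefore has a one-dimensional eigenspace, which proves (c).
\end{proof}

The returning coherence is visible in the populations. Fix $(\vartheta,y)$ above
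the upper boundary in Eq.~(\ref{Tpm}), and start from the donor. The real root
of Eq.~(\ref{cubic}) then exceeds $\frac13$, and the three roots sum to one. The
complex pair is therefore the slowest mode. Its limiting residue in $\alpha_z$
is proportional to $r^2+y^2=x^2r/(1-r)$, which is nonzero. By
Eqs.~(\ref{slow}) and~(\ref{limit}), the exact $\alpha_z(t)-\alpha_z(\infty)$
changes sign infinitely often when $V$ is small.

Reference~\cite{MN} observed that a sufficiently large mismatch preserves an
oscillating component at every finite temperature. Theorem~\ref{thm:off} proves
this for the exact poles and identifies the threshold. It is
$\epsilon_*\asymp V^2/\sqrt{\ln(1/V)}$, far smaller than $V$.

\section{Summary}
\label{sec:sum}

We have constructed an exact memory equation for a donor-acceptor pair. Its
expansion converges for $V/\w_c$ below a threshold independent of temperature,
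bath coupling and mismatch. At fixed bath coupling and bounded mismatch, it
shows that the polaron master equation has error $O(V/\w_c)$ at all times and
at all temperatures above any fixed $T_0>0$.

For analytic spectral densities, the exact model has a unique resonant
crossover, whose asymptotics are given by Eq.~(\ref{TV}). Off resonance it has
an incoherent window with boundaries~(\ref{Tpm}), which closes at a third-order
exceptional point.

The results have the following limits. We have not optimised the thresholds on
$V/\w_c$. The statements about exact poles require (H2). For the exponential
cut-off at finite separation we obtain instead Theorems~\ref{thm:residual}
and~\ref{thm:uniform} and the limiting curves~(\ref{curves}). The exponential
cut-off with $d=\infty$ violates (H1) and is not covered. Finally,
Theorem~\ref{thm:off} allows any fixed $\delta>0$, but does not classify
nonzero mismatches that are $o(\Gamma_V)$.

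\appendix

\section{Bath estimates}
\label{app:bath}

We need the bounds
\begin{equation}
|\phi_1|+|\phi_2|+|\phi_1''|\le C\Omega^2(1+|t|)^{-3}\e^{-2\kappa|t|},
\qquad |\phi_1'''|\le C\Omega^2 .
\label{bath}
\end{equation}
For real $T$ we have $\max(2T,\w)\le n_T\le2T+\w$. This gives
$\Omega^2\asymp\alpha(1+T)$, the second bound, and the first bound for
$|t|\le1$.

For $|t|\ge1$, integrate by parts three times. The functions $pn_T$ and
$\w^2pn_T$ have zero derivative at $\w=0$, and $\w p$ vanishes there. So no
boundary term is larger than $O(t^{-3})$. By scaling,
\[
|n_T'|\le C,\qquad \int|n_T''|\le C,\qquad \int|n_T'''|\le C/T,\qquad
\int\w|n_T'''|\le C .
\]
The third derivatives of the integrands thus have $L^1$ norm $O(1+T)$, which
proves Eq.~(\ref{bath}) with $\kappa=0$. If $p(0)=0$, the last of these
estimates can replace the third, and no lower bound on $T$ is needed.

Under (H2), extend the integrals to the whole line and shift the contour within
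a strip of width less than $T_0$. There $|n_T|\le C(|T|+|\w|)$, also for
complex $T$ in $\mathcal D(T_1)$. This proves Eq.~(\ref{bath}) with some
$\kappa>0$, where $\Omega=\Omega(T_1)$.

Since $\Omega\le\ell$, treating $|t|\le\ell$ and $|t|>\ell$ separately gives
\begin{equation}
\min(2,|u_{ij}|)\le C\,(1+|t_i-t_j|/\ell)^{-3}\,\e^{-2\kappa|t_i-t_j|/\ell}.
\label{line}
\end{equation}

Put $R=\Rea\phi_1$. The partial fraction expansion
\[
n_T=2T+\sum_{m\ge1}\frac{4\w^2}{\w^2/T+4\pi^2m^2T}
\]
shows that $\Rea n_T\ge2\Rea T$. Thus $R$ is positive definite also on
$\mathcal D(T_1)$, and $-R''(0)\asymp\Omega^2$. Write
$R(t-t')=\langle v_t,v_{t'}\rangle$ in a real Hilbert space. For any set $I$ of
vertices,
\begin{equation}
\Bigl|B^{|I|}\prod_{i<j\in I}\e^{-u_{ij}}\Bigr|=\e^{-E(I)},\qquad
E(I)=\frac12\Bigl\|\sum_{i\in I}q_iv_{t_i}\Bigr\|^2 .
\label{energy}
\end{equation}

By Eq.~(\ref{bath}), we can choose constants $h\le1$ and $K\ge3$ such that
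\begin{equation}
-R''(t)\ge\tfrac34|R''(0)|\quad(|t|\le h),\qquad
2\sum_{m\ge1}\;\sup_{|t|\ge mK-2h}|R''(t)|\le\tfrac14|R''(0)| .
\label{hK}
\end{equation}

\begin{lemma}\label{lem:gain}
Partition a finite set of vertices into subsets $I$. Let the times of $m$ of
the vertices range over a closed cube $Q$ of side $h$, with all other times
fixed. Suppose that $Q$ contains a point whose coordinates differ pairwise by
more than $K$. Then $\int_Q\prod_I\e^{-E(I)}\le(C/\ell)^m$.
\end{lemma}

\begin{proof}
For $\boldsymbol t\in Q$, put
$\Phi(\boldsymbol t)=\bigoplus_I\sum_{i\in I}q_iv_{t_i}$. Then
\[
\|\Phi(\boldsymbol t)-\Phi(\boldsymbol t')\|^2
=-\sum_I\sum_{i,j\in I}q_iq_j\int_{t_i'}^{t_i}\!\!\int_{t_j'}^{t_j}R''(s-s')\,ds'\,ds ,
\]
and only the $m$ moving vertices contribute. By Eq.~(\ref{hK}), the diagonal
terms sum to at least $\frac34|R''(0)||\boldsymbol t-\boldsymbol t'|^2$. The
other terms have total modulus at most
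$\frac14|R''(0)||\boldsymbol t-\boldsymbol t'|^2$.

Let $\boldsymbol t'$ minimise $\|\Phi\|$ on $Q$. Then
$\|\Phi(\boldsymbol t)\|\ge\frac12\|\Phi(\boldsymbol t)-\Phi(\boldsymbol t')\|$,
and so
\[
\sum_IE(I)=\tfrac12\|\Phi(\boldsymbol t)\|^2
\ge\tfrac1{16}|R''(0)|\,|\boldsymbol t-\boldsymbol t'|^2 .
\]
The integral is therefore at most $\min(h,C/\Omega)^m$.
\end{proof}

\section{The cluster bound}
\label{app:cluster}

We prove Lemma~\ref{lem:cluster}. The first step is the tree-graph argument of
Procacci and Yuhjtman~\cite{PY}, in the complex form given by
Ueltschi~\cite{ueltschi}. We repeat it because we must retain the factors
$\e^{-E(I)}$, which that argument usually discards.

Order the edges between bursts by increasing $\Rea u_{XY}$. Kruskal's algorithm
assigns a spanning tree $\mathcal T$ to each connected graph. The graphs
assigned to $\mathcal T$ are those between $\mathcal T$ and
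$\mathcal T\cup\mathcal T'$. Here $\mathcal T'$ consists of the non-tree edges
that come after every edge on the tree path joining their ends. The graph sum
in Eq.~(\ref{weight}) thus equals
\[
\sum_{\mathcal T}\prod_{\mathcal T}(\e^{-u}-1)\prod_{\mathcal T'}\e^{-u}.
\]
Let $\mathcal F$ be the forest of tree edges with $\Rea u<0$, and use
$|\e^{-u}-1|\le\min(2,|u|)\max(1,\e^{-\Rea u})$. This leaves the factor
$\exp(-\sum_{\mathcal F\cup\mathcal T'}\Rea u)$.

An edge of $\mathcal T'$ joining different components of $\mathcal F$ has
$\Rea u\ge0$, and may be dropped. An edge within a component that is not in
$\mathcal F\cup\mathcal T'$ has $\Rea u<0$, and may be added. With
Eq.~(\ref{energy}), we obtain
\begin{equation}
|w|\le\sum_{\mathcal T}\sum_{\mathcal F\subset\mathcal T}\;
\prod_{XY\in\mathcal T}\min(2,|u_{XY}|)\prod_I\e^{-E(I)} .
\label{tree}
\end{equation}
We now sum over all subforests $\mathcal F$, and $I$ runs over the vertex sets
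of the components of $\mathcal F$.

Suppose that there are $m$ bursts, of sizes $n_1,\dots,n_m$. Number the
earliest burst $1$ and the others arbitrarily, dividing by $(m-1)!$. Bound
$\min(2,|u_{XY}|)$ by the sum of $\min(2,|u_{ij}|)$ over $i\in X$, $j\in Y$.
This selects one vertex pair $(i,j)$ for each tree edge.

The length of the span is at most $nK+\sum|t_i-t_j|$, summed over the selected
pairs. By Eq.~(\ref{line}), the edge factors multiplied by the weight in $Z_n$
are therefore at most $C^n\chi$, where
\[
\chi=\prod_{\text{selected pairs}}(1+|t_i-t_j|/\ell)^{-2}.
\]

Fix the sizes, labels, tree, forest and selected pairs. By translation
invariance we may average the earliest time over $[0,h]$. Call the first vertex
of each burst its \emph{leader}. Hold all other times fixed, and tile the space
of the $m$ leader times with cubes of side $h$.

Lemma~\ref{lem:gain} applies to every cube that meets the integration domain,
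since distinct bursts are more than $K$ apart. On a cube, $\chi$ varies by at
most a factor $C^m$. Hence
\[
\int_Q\chi\prod_I\e^{-E(I)}\le(C/\ell)^m\int_Q\chi .
\]
On all these cubes, the leader of burst $1$ lies in $[-2h,2h]$, and consecutive
vertices of any burst differ by at most $2K$.

The consecutive pairs within bursts, together with the selected pairs, form a
tree on all $n$ vertices. Integrating over the time differences along this tree
gives at most $4h(4K)^{n-m}(2\ell)^{m-1}$. Each fixed choice thus contributes at
most $C^n\ell^{-m}\ell^{m-1}=C^n/\ell$.

It remains to count the choices. There are $4^n$ labellings and $2^{m-1}$
forests. By Cayley's formula, the number of trees with selected pairs is
$n^{m-2}\prod_Xn_X\le2^nn^{m-1}$, and $n^{m-1}/(m-1)!\le\e^n$. Finally, there
are $2^{n-1}$ choices of $m$ and the sizes. Altogether $Z_n\le C^n/\ell$. \qed

\section{High temperature rates}
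\label{app:rates}

Since $p>0$ almost everywhere and $\Rea n_T\ge2\Rea T$, the
Riemann--Lebesgue lemma and continuity give
\[
R(0)-R(t)\ge c|T|\min(t^2,1),\qquad R(0)+R(t)\ge c|T| .
\]
For $\tau\ge1$ we have
$|\Lambda_{x,y}|\le C(|\phi_1|+|\phi_2|)\e^{-R(0)+|R(\tau)|}$. By
Eq.~(\ref{bath}), this region contributes $O(V^2|T|\e^{-c|T|})$ to the rates
and shifts.

For $\tau\le1$, both $\Lambda_x$ and $\Lambda_y$ equal
$\frac12\e^{\phi_1(\tau)-\phi_1(0)}\cos\phi_2$, up to exponentially small terms.
This expression is bounded by $\e^{-c|T|\tau^2}$. From
$n_T=2T+O(\w^2/|T|)$ we obtain
\[
\phi_1(0)=2T/T_B+O(1/|T|),\qquad
\phi_1(0)-\phi_1(\tau)=E_rT\tau^2+O(|T|\tau^4+\tau^2/|T|).
\]
Substitute $\tau=u/\sqrt{|T|}$ and apply dominated convergence. The cosine
transforms are asymptotic to $2V^2\int_0^\infty\e^{-E_rT\tau^2}d\tau=\Gamma_M$,
and the sine transforms are $o(\Gamma_M)$. The vector $\boldsymbol b$ involves
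the same integrals with $\sin\phi_2$ in place of $\cos\phi_2$, and without the
constant term, so it too is $o(\Gamma_M)$. This proves Eq.~(\ref{hot}). Under
(H2) the argument is uniform on $\mathcal D(T_1)$ as $T_1\to\infty$.

For real parameters, $\Gamma_x$ and $\Gamma_y$ are positive multiples of the
symmetrised Fourier transforms of $\sinh\phi$ and $\cosh\phi-1$. The transform
of $\phi$ is integrable and positive almost everywhere on the real line. Its
second and higher convolution powers are therefore positive everywhere. So
$\Gamma_{x,y}/V^2$ are strictly positive, continuous functions of
$(T,\epsilon)$. Compactness at bounded $T$, together with Eq.~(\ref{hot}) at
large $T$, gives $\Gamma_{x,y}\asymp V^2/\ell$.

\end{document}
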